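\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tex}{t_{\mathrm{explode}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}
\title{Contagious McKean--Vlasov problems with common noise: sharp rates from smooth to singular feedback, before and through blow-ups}
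\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how fast a contagious McKean--Vlasov system with common noise, whose feedback is smoothed over a time $\eps$, approaches the system with instantaneous feedback. If the common noise has weight $\rho\in(0,1)$, the pathwise error in the loss before the explosion time has the exact order $\eps^{\gamma}$, where $\gamma=\pi/(\pi+2\arcsin\rho^2)\in(1/2,1)$. The mean error has a phase transition at the threshold for blow-ups. Below the threshold its exponent is again $\gamma$. Above it, the mean error is at least $\eps^{2/5+o(1)}$ for every admissible initial density. For every feedback strength, and through all blow-ups, it is $O((\eps\log\frac1\eps)^{1/3})$, and the exponent $1/3$ cannot be improved. The proofs use Brownian motion in cones, a Cameron--Martin shift of the common noise, and a construction of noise paths on which the smoothed system narrowly avoids a default cascade.
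\end{abstract}

\section{Introduction}

This paper is about the speed at which the solution of the conditional McKean--Vlasov equation
\begin{equation}\label{eq:smooth}
\left\{\begin{aligned}
X^\eps_t&=X_{0-}+\sqrt{1-\rho^2}\,W_t+\rho W^0_t-\alpha\textstyle\int_0^t\kappa^\eps(t-s)L^\eps_s\dd s,\\
\tau^\eps&=\inf\{t\ge0: X^\eps_t\le0\},\qquad L^\eps_t=\prob[\tau^\eps\le t\mid W^0],
\end{aligned}\right.
\end{equation}
converges, as $\eps\downarrow0$, to the minimal solution of
\begin{equation}\label{eq:singular}
\left\{\begin{aligned}
X_t&=X_{0-}+\sqrt{1-\rho^2}\,W_t+\rho W^0_t-\alpha L_t,\\
\tau&=\inf\{t\ge0: X_t\le0\},\qquad L_t=\prob[\tau\le t\mid W^0].
\end{aligned}\right.
\end{equation}
The idiosyncratic noise $W$ and the common noise $W^0$ are independent Brownian motions. The initial condition is independent of both and has density $V_{0-}$, and $\kappa^\eps=\eps^{-1}\kappa(\cdot/\eps)$ for a probability density $\kappa$ on $[0,1]$.

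In models of systemic risk \cite{HS,LSmercy}, the loss $L$ is the fraction of institutions in default, $\alpha$ is the strength of contagion, and $\eps$ is the time it takes for a default to be felt by the others. Equation \eqref{eq:singular} is also the probabilistic form of the supercooled Stefan problem with transport noise \cite{LStransport}. Its solutions may \emph{blow up}, in the sense that $L$ jumps. Whether they can is governed by
\[
M:=\alpha\|V_{0-}\|_\infty .
\]
In the weak feedback regime $M<1$ the solution is unique and continuous \cite{LSweak,LStransport}. If $\alpha V_{0-}>1$ at a point of right-continuity, it jumps with positive probability \cite{LStransport}.

Without common noise there is an extensive theory. We refer to \cite{DIRT,HLS,DNS,CRS,Munoz,BH} for existence, regularity and uniqueness, to \cite{KRSS,CRR,BFH} for time-stepping and particle approximations, and to the recent preprint \cite{QS} on quantitative stability in the presence of blow-ups.

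Hambly, Petronilia, Reisinger, Rigger and S{\o}jmark \cite{HPRRS} proved that $L^\eps\to L$ almost surely in the L\'evy metric, and that the limit satisfies the physical jump condition. They obtained rates only for $\rho=0$ and only before the regularity of $L$ breaks down: $\eps^{\beta/2}$ if $V_{0-}(x)\le Cx^\beta$ with $\beta<1$, and $\eps^{1/2}$ if $L\in\mathcal C^1$. The case of common noise was left to numerical experiments. For one uniform initial law these gave an order close to $1$ at $\rho=0$, but $0.76$ and $0.81$ on two noise paths at $\rho=1/2$. This raises two questions. What is the true order when $\rho>0$? Does any order survive a blow-up? We know of no earlier rate for \eqref{eq:smooth} with common noise.

Our results, and the organisation of the paper, are as follows.
\begin{itemize}
\item In Section \ref{sec:path} we prove Theorem \ref{thm:path}. For every $\alpha$, the error $L_t-L^\eps_t$ before the explosion time is, in probability, of the exact order
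\begin{equation}\label{eq:gamma}
\eps^{\gamma},\qquad \gamma:=\frac{\pi}{\pi+2\arcsin(\rho^2)} .
\end{equation}
The exponent decreases from $1$ to $1/2$ as $\rho$ goes from $0$ to $1$, and equals $0.861\ldots$ at $\rho=1/2$. The lower bound holds at all positive times, so any amount of common noise rules out first order convergence.
\item In Section \ref{sec:mean} we prove Theorem \ref{thm:mean}, on the mean error over an arbitrary time horizon. Its exponent is $\gamma$ when $M<1$. For all $\alpha$, and through all blow-ups, the mean error is $O((\eps\log\frac1\eps)^{1/3})$.
\item In the same theorem we show that the slowdown is real. Whenever $M>1$, the mean error is at least $\eps^{2/5+o(1)}$. Thus the mean order falls from $\gamma>1/2$ into $[1/3,2/5]$ at the blow-up threshold. Moreover, no exponent larger than $1/3$ is valid for all initial laws, even among uniform ones.
\end{itemize}
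We do not identify the pathwise order after the explosion time, nor the mean order within $[1/3,2/5]$ for a given density with $M>1$.

The number $\gamma$ is the survival exponent of two particles driven by the same $W^0$. It enters because the delay matters when two particles default within time $\eps$ of each other. The underlying wedge was used by Bush et al.\ \cite{Bush} and Ledger \cite{Ledger} to study boundary regularity in the linear problem $\alpha=0$. The other two exponents come from near misses. Suppose that the common noise overshoots the level which triggers a cascade by only $\delta$, and then recovers. This has probability about $\delta$ and lasts a time $\delta^2$, during which the smoothed system completes $\delta^2/\eps$ rounds of contagion. The cascade needs about $\delta^{-1/2}$ rounds to get under way where the density crosses the critical value $1/\alpha$, and $\delta^{-1}$ rounds to traverse a stretch of critical density. Equating these numbers gives $\delta=\eps^{2/5}$ and $\delta=\eps^{1/3}$.

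\section{Pathwise rate of convergence}\label{sec:path}

The following assumption is in force throughout. The condition on the initial law is that of \cite[Proposition 4.1]{HPRRS}.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item (Coefficients) $\alpha>0$ and $\rho\in(0,1)$.
\item (Initial law) $V_{0-}$ is a bounded probability density on $(0,\infty)$, and $V_{0-}(x)\le Cx^{\beta_0}$ for some $C,\beta_0>0$.
\item (Kernel) $\kappa$ is a probability density supported in $[0,1]$.
\end{enumerate}
\end{assumption}

We write $L$ and $L^\eps$ for the minimal solutions, whose construction is recalled below. They satisfy $L^\eps\le L$. The breakdown of regularity is marked by
\[
\tex:=\sup\{t\ge0: L\text{ is }\tfrac12\text{-H\"older continuous on }[0,t]\}.
\]

\begin{theorem}[Exact pathwise order]\label{thm:path}
Almost surely $\tex>0$, and $\tex=\infty$ if $M<1$. With $\gamma$ as in \eqref{eq:gamma}, we have for every $t>0$
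\begin{align}
\lim_{C\to\infty}\limsup_{\eps\downarrow0}\prob\left[L_t-L_t^\eps>C\eps^\gamma,\ t<\tex\right]&=0,\label{eq:pathup}\\
\lim_{c\downarrow0}\limsup_{\eps\downarrow0}\prob\left[L_t-L_t^\eps<c\,\eps^\gamma\right]&=0.\label{eq:pathlow}
\end{align}
\end{theorem}

\subsection{Properties of $\Gamma$}

Fix a horizon $T$. The constants $c,C>0$ may change from line to line and never depend on $\eps$. Functions of time are set to zero at negative times, and $\osc_If$ is the oscillation of $f$ on $I$. Put
\[
\sigma=\sqrt{1-\rho^2},\quad w=\rho W^0,\quad Z=\sigma W+w,\quad u_0=\alpha V_{0-},\quad F(x)=\int_{-\infty}^xu_0(y)\dd y .
\]
Thus $Z$ is a standard Brownian motion and $F$ is $M$-Lipschitz. We write $\prob_w$ and $\E_w$ for conditioning on $w$. By \emph{mass} we mean $\alpha$ times $\prob_w$-probability. For a barrier $a$, set
\[
S_t[a]=\sup_{0\le s\le t}(a_s-Z_s),\qquad \Gamma[a]_t=\E_wF(S_t[a]).
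\]
This is non-decreasing in $a$ and in $t$. If $a$ is non-decreasing and c\`adl\`ag, $\Gamma[a]_t$ is the mass of paths for which $X_{0-}+Z-a$ has reached $(-\infty,0]$ by time $t$. The surviving mass then has a density $u(t,\cdot)\le M$, and a change of variable gives, for $s\le t$,
\begin{equation}\label{eq:back}
u(t,x)=\E_w\big[u(s,\hat X_{t-s});\ \hat X>0\text{ on }[0,t-s]\big],\qquad \hat X_v=x+Z_{t-v}-Z_t+a_t-a_{t-v}.
\end{equation}
We use the notation
\[
\Lambda=\alpha L,\qquad\Lambda^\eps=\alpha L^\eps,\qquad A=\kappa^\eps*\Lambda^\eps,\qquad e=\Lambda-\Lambda^\eps,
\]
so that \eqref{eq:smooth} and \eqref{eq:singular} read $\Lambda^\eps=\Gamma[A]$ and $\Lambda=\Gamma[\Lambda]$. As in \cite{CRS} and \cite[Section 3]{HPRRS}, $\Lambda$ is the right-continuous version of the increasing limit of the iterates $\Gamma^n[0]$. Likewise $\Lambda^\eps$, which is continuous, is the limit of the iterates of $b\mapsto\Gamma[\kappa^\eps*b]$ started from $0$. Both are adapted to the augmented filtration of $w$. We have $A\le\Lambda^\eps\le\Lambda$ and $e_t=\alpha\prob_w[\tau\le t<\tau^\eps]$.

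The construction makes $\Lambda^\eps=\Lambda^\eps[w]$ a measurable functional of a continuous path. For continuous $g$, the function $\Lambda^\eps[w-g]$ is the minimal solution of $b=\Gamma[\kappa^\eps*b+g]$.

\begin{lemma}[Comparison]\label{lem:comp}
\begin{enumerate}[(i)]
\item If $b\ge0$ and $\Gamma[\kappa^\eps*b+g]\le b$ on $[0,t]$, then $\Lambda^\eps[w-g]\le b$ on $[0,t]$.
\item For every constant $m\ge0$ we have $\Gamma[\Lambda\wedge m]\ge\Lambda\wedge m$. In particular, $\Gamma[m]_t<m$ implies $\Lambda_t<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), all the iterates stay below $b$. In (ii) there is equality at time $t$ if $\Lambda_t<m$. Suppose that $\Lambda_t\ge m$ but $b_t<m$, where $b=\Gamma[\Lambda\wedge m]$. By right-continuity $b_{t'}<m$ for some $t'>t$. On $[0,t']$ we then have $b\le\Lambda\wedge m$, and hence $\Gamma[b]\le b$. So $\Gamma^n[0]\le b_{t'}$ there for all $n$, which gives the contradiction $\Lambda_t<m$.
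\end{proof}

Choose $x_1>0$ with $u_0\le1/8$ on $(0,4x_1)$. Then choose $t_0>0$ such that
\[
p_0:=\prob\Big[\sup_{s\le t_0}|W_s|\ge x_1/2\Big]\le\min\Big\{\frac18,\frac1{4M},\frac{x_1}{4\alpha}\Big\},
\]
and let $\vartheta=t_0\wedge\inf\{t:w_t=-x_1\}$.

\begin{lemma}[Short times]\label{lem:short}
We have $\Lambda_0=0$ and, for $0\le s\le t\le\vartheta$ and $0\le\delta\le x_1$,
\[
\Lambda_t-\Lambda_s\le2M\big(\osc_{[s,t]}w+\sqrt{t-s}\big),\qquad \Lambda^\eps[w-\delta]_t\le\Lambda^\eps_t+\delta .
\]
\end{lemma}

\begin{proof}
For $t\le\vartheta$ we have $S_t[2x_1]\le4x_1$ outside an event of $\prob_w$-probability $p_0$. Hence $\Gamma[2x_1]_t<x_1$, and Lemma \ref{lem:comp} shows that $\Lambda$ and $\Lambda^\eps[w-\delta]$ are at most $x_1$ on $[0,\vartheta]$. In particular $\Lambda_0=F(\Lambda_0)\le\Lambda_0/8$. The Lipschitz constant of $F$ on $(-\infty,S_t[2x_1]]$ is at most $M$, and its $\prob_w$-mean is at most $1/2$. Therefore
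\[
\Lambda_t-\Lambda_s\le\tfrac12(\Lambda_t-\Lambda_s)+M\,\E_w\sup_{v\in[s,t]}(Z_s-Z_v).
\]
In the same way $D=\sup_{[0,\vartheta]}(\Lambda^\eps[w-\delta]-\Lambda^\eps)$ satisfies $D\le\frac12(D+\delta)$. Both claims follow.
\end{proof}

\subsection{Regularity of the loss}

We first show that, before $\tex$, the feedback is negligible on the diffusive scale. Call a function $f$ \emph{$(K,n_0)$-diffusive} on $[0,T']$ if
\[
\sum_{j=n}^{2n-1}2^j\osc_{[t-4^{-j},t]}f\le Kn\qquad\text{for all }t\le T'\text{ and }n\ge n_0 .
\]
By Lemma \ref{lem:diff}, $w$ almost surely has this property for some $K$ and $n_0$. The next proof counts good scales, an idea of Krylov \cite{Krylov}.

\begin{lemma}[Improvement of regularity]\label{lem:holder}
For each $K$ there are $\beta\in(1/2,1)$ and $C$ with the following property. If $a$ is non-decreasing, and both $a$ and $w$ are $(K,n_0)$-diffusive on $[0,T']$, then
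\[
\Gamma[a]_t-\Gamma[a]_s\le C(t-s)^\beta\qquad\text{for }0\le s\le t\le T',\quad t-s\le64^{-n_0}.
\]
\end{lemma}

\begin{proof}
We claim that $u(t,x)\le Cx^\theta$ for $x\le4^{-n_0}$, with $\theta\in(0,1)$ and $C$ independent of $n_0$. Let $4^{-n-1}<x\le4^{-n}$. If $t<4^{-n}$, then $|w_t|+a_t\le2Kn2^{-n}$. So \eqref{eq:back} with $s=0$ and Assumption \ref{ass} give $u(t,x)\le C(n2^{-n})^{\beta_0}$.

If $t\ge4^{-n}$, at least half of the indices $j\in[n,2n)$ are such that the oscillations of $a$ and $w$ on $[t-4^{-j},t]$ add up to at most $4K2^{-j}$. For these $j$, survival in \eqref{eq:back} forces
\[
2^j(W_{t-4^{-j}}-W_t)\ge-(4K+1)/\sigma .
\]
Lemma \ref{lem:AR} gives $u(t,x)\le Ce^{-cn}$, and the claim follows.

Now let $4^{-n-1}<t-s\le4^{-n}$ with $n\ge3n_0$. By enlarging $C$ we may take $n$ so large that $y:=(2K+1)n2^{-n}\le4^{-n/3}$. A path which is above $y$ at time $s$ is absorbed by time $t$ only if $W$ moves by $n2^{-n}$. Hence $\Gamma[a]_t-\Gamma[a]_s\le Cy^{1+\theta}+Ce^{-n^2/2}$, and any $\beta\in(1/2,(1+\theta)/2)$ will do.
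\end{proof}

\begin{corollary}\label{cor:reg}
Almost surely $\tex\ge\vartheta$, and $\tex=\infty$ if $M<1$. For each $t<\tex$, the path $\Lambda$ is H\"older continuous on $[0,t]$ with some exponent larger than $1/2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:holder}, it suffices to see that $\Lambda$ is diffusive in each case. On $[0,\vartheta]$ this follows from Lemma \ref{lem:short}, and before $\tex$ it holds by definition. For $M<1$ it follows by taking $a=\Lambda$ in the bound
\begin{equation}\label{eq:incr}
\osc_{[s,t]}\Gamma[a]\le M\big(\osc_{[s,t]}a+\osc_{[s,t]}w+\sqrt{t-s}\big),
\end{equation}
which holds because $F$ is $M$-Lipschitz.
\end{proof}

We say that $a$ is \emph{$(\beta,K)$-H\"older} if $|a_t-a_s|\le K|t-s|^\beta$. From now on $\beta\in(1/2,1)$.

\begin{lemma}[Two-particle estimate]\label{lem:two}
Fix $\beta$ and $K$. For $0<\Delta\le r\le s\le T$ there is a random variable $\xi$ with $\E\xi^2\le C\Delta(\Delta/r)^\gamma$ such that $\Gamma[a]_{s+\Delta}-\Gamma[a]_s\le\xi$ for every non-decreasing c\`adl\`ag $a$ which is $(\beta,K)$-H\"older on $[s-r,s+\Delta]$.
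\end{lemma}

\begin{proof}
By \eqref{eq:back} we may take $\xi=M\int_0^\infty p(x)q(x)\dd x$, where
\begin{align*}
p(x)&=\prob_w\big[x+Z_{s-v}-Z_s+Kv^\beta>0\text{ for all }v\le r\big],\\
q(x)&=\prob_w\Big[\sup_{v\le\Delta}(Z_s-Z_{s+v})+K\Delta^\beta\ge x\Big].
\end{align*}
These two variables are independent. The mean of $p(x)^2$ is the survival probability of two particles which share $w$, so it is at most $C(x^2/r)^\gamma$ by Lemma \ref{lem:cone}(ii). Also $\E q(x)^2\le Ce^{-cx^2/\Delta}$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{The upper bound}

Let $\varsigma=\varsigma_{\beta,K}$ be the infimum of the times $t$ such that $\Lambda$ is not $(\beta,K)$-H\"older on $[0,t]$. This is a stopping time. By Corollary \ref{cor:reg}, $\prob[\varsigma\le t<\tex]\to0$ along $(\beta,K)=(\frac12+\frac1n,n)$. So \eqref{eq:pathup} follows from Markov's inequality and the next result.

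\begin{proposition}\label{prop:up}
For all $\beta$, $K$ and $t>0$, we have $\E[e_t;\,t<\varsigma]=O(\eps^\gamma)$.
\end{proposition}

\begin{proof}
Let $\bar\Lambda$ be $\Lambda$ frozen at the value $\Lambda_{\varsigma-}$ from time $\varsigma$ on. Define a deterministic measure and a bounded function on $[0,T]$ by
\[
\mu(\dd s)=\E\big[(\Lambda_s-A_s)\dd\bar\Lambda_s\big]=\alpha\E\big[\Lambda_\tau-A_\tau;\ \tau\in\dd s,\ \tau<\varsigma\big],\qquad N(t)=\int_0^t\frac{\mu(\dd s)}{\sqrt{t-s}} .
\]

\step{Step 1: Reduction to $N$.}
Let $\zeta=\tau^\eps-\tau$, and let $(\mathcal F_t)$ be the augmented filtration of $(X_{0-},W,w)$. On $\{\tau<\varsigma\}$ we have $X^\eps_\tau=\Lambda_\tau-A_\tau$. Since $A$ is non-decreasing and $Z$ is a Brownian motion, on this event
\begin{equation}\label{eq:life}
\prob[\zeta>r\mid\mathcal F_\tau]\le(\Lambda_\tau-A_\tau)/\sqrt r .
\end{equation}
Hence $\E[e_t;\,t<\varsigma]\le N(t)$. We split $N=N_1+N_2$ according to
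\[
\Lambda-A=(\Lambda-\kappa^\eps*\Lambda)+\kappa^\eps*e .
\]

\step{Step 2: The source term.}
For $s<s'\le T$ with $s'>0$ we have
\[
\|\bar\Lambda_{s'}-\bar\Lambda_s\|_{L^2}\le C(s'-s)^{(1+\gamma)/2}(s')^{-\gamma/2}.
\]
For $s<s'/2$ this follows from H\"older continuity. Otherwise apply Lemma \ref{lem:two} with $r=s$ and $a=\bar\Lambda$, noting that the increments of $\bar\Lambda$ are at most those of $\Gamma[\bar\Lambda]$. For an interval $I=[s,s']$ of length at most $\eps$, the Cauchy--Schwarz inequality now gives
\[
\E\int_I(\Lambda-\kappa^\eps*\Lambda)\dd\bar\Lambda\le\E\big[(\bar\Lambda_{s'}-\bar\Lambda_{s-\eps})(\bar\Lambda_{s'}-\bar\Lambda_s)\big]\le C(\eps|I|)^{(1+\gamma)/2}(s')^{-\gamma}.
\]
If $t\ge2\eps$, cut $[0,t-\eps]$ into intervals with lengths in $[\eps/2,\eps]$, and cut $[t-\eps,t)$ at the points $t-2^{-j}\eps$. Summing over these intervals yields
\begin{equation}\label{eq:N1}
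N_1(t)\le C\eps^\gamma\int_0^t\frac{s^{-\gamma}\dd s}{\sqrt{t-s}}+C\eps^{\gamma+1/2}t^{-\gamma}\le C\eps^\gamma t^{1/2-\gamma}.
\end{equation}
If $t<2\eps$, the final bound still holds, because $N_1(t)\le Ct^{2\beta-1/2}$ by H\"older continuity.

\step{Step 3: The feedback term.}
Since $e_s=\alpha\prob_w[\tau\le s<\tau+\zeta]$,
\[
N_2(t)=\alpha\int\kappa^\eps(v)\,\E\left[\int_{\tau+v}^{(\tau+v+\zeta)\wedge t}\frac{\dd\bar\Lambda_s}{\sqrt{t-s}};\ \tau<\varsigma\wedge(t-v)\right]\dd v .
\]
Put $r=t-v-\tau$. The inner integral is at most $C(\zeta\wedge r)^\beta/\sqrt r$. This is immediate if $\zeta\le r/2$, and otherwise follows from a dyadic decomposition, as $\beta>1/2$. By \eqref{eq:life},
\[
\E[(\zeta\wedge r)^\beta\mid\mathcal F_\tau]\le C(\Lambda_\tau-A_\tau)r^{\beta-1/2}.
\]
The kernel $k(t)=t^{\beta-3/2}$ is locally integrable, and its convolution with $t^{-1/2}$ is a multiple of $t^{\beta-1}$. Therefore
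\begin{equation}\label{eq:N2}
N_2(t)\le C\int\kappa^\eps(v)\int_0^{t-v}(t-v-s)^{\beta-1}\mu(\dd s)\dd v\le C(\kappa^\eps*k*N)(t).
\end{equation}

\step{Step 4: Iteration.}
Iterating \eqref{eq:N1} and \eqref{eq:N2}, and evaluating the Beta integrals, we obtain
\[
N\le\eps^\gamma\sum_{j\ge0}c_j\,(\kappa^\eps)^{*j}*g_j,\qquad g_j(t)=t^{1/2-\gamma+j(\beta-1/2)},\qquad c_j^{1/j}\to0 .
\]
If $g_j$ is non-decreasing, the convolution at $t$ is at most $g_j(t)$. For each of the finitely many other $j$, it is at most $g_j(t/2)$ once $j\eps<t/2$. Thus $N(t)=O(\eps^\gamma)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Only \eqref{eq:pathlow} remains. Fix $\beta$, $K$ and $t_2\in(0,t)$. Consider a block $I=[t_1,t_1+3r]\subset(0,t_2)$ with $Kr^{\beta-1/2}\le1$. Choose $c_0>0$ with $\int_{c_0}^1\kappa\ge1/2$, and put $\eta=\sqrt{c_0\eps/2}$. Fill the middle third of $I$ with as many consecutive windows $J_k=[s_k,s_{k+1}]$ of length $2\eta^2$ as possible. With a large constant $C_0$, define
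\begin{itemize}
\item $a_k$ as the $\prob_w$-probability that $v\mapsto\eta+Z_{s_k-v}-Z_{s_k}$ stays positive on $[0,s_k-t_1]$ and ends in $[\sqrt r/C_0,C_0\sqrt r]$;
\item $b_k$ as the $\prob_w$-probability that $v\mapsto\eta+Z_{s_{k+1}+v}-Z_{s_{k+1}}-\sqrt r\,(v/r)^\beta$ stays positive on $[0,t_1+3r-s_{k+1}]$ and ends above $\sqrt r/C_0$;
\item $G_k=\{\osc_{J_k}w\le\eta\}$ and $Y_I=\sum_k\eta\,a_k^2\,b_k\ind_{G_k}$.
\end{itemize}
The variable $Y_I$ depends only on the increments of $w$ in $I$.

\step{Step 1: A pathwise bound.}
We show that, on $\{t_2<\varsigma\}$ and for small $\eps$,
\begin{equation}\label{eq:eY}
e_t\ge c_I(w)\,Y_I,
\end{equation}
where $c_I(w)>0$ does not depend on $\eps$. Let $u$ be the density for the barrier $\Lambda$. In the variable $X_{0-}+\sigma W$ it solves a heat equation, so $u(t_1,\cdot)$ is continuous and positive on $(0,\infty)$ by the strong maximum principle. Let $c_1(w)$ be its minimum on $[\sqrt r/C_0,C_0\sqrt r+\alpha+1]$. As $\Lambda$ is non-decreasing, \eqref{eq:back} gives
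\[
u(s_k,x)\ge c_1a_k\qquad\text{for }x\in[\eta,9\eta].
\]
For small $\eps$ we have $\osc_{J_k}\Lambda\le\eta$. Thus on $G_k$ the increments of $X$ and of $\sigma W$ in $J_k$ differ by at most $2\eta$. A path which starts the window in $[\eta,2\eta]$ is therefore absorbed in its first half with probability at least $c$. So for $s$ in the second half of $J_k$, by the choice of $c_0$,
\[
X^\eps_s-X_s\ge\Lambda_s-(\kappa^\eps*\Lambda)_s\ge g_k:=\tfrac12(\Lambda_{s_k+\eta^2}-\Lambda_{s_k}),\qquad c\,c_1\eta a_k\le g_k\le\eta/2 .
\]

With probability at least $c$, the path $\sigma(W-W_{s_k})$ stays above $-\eta$ on the first half of $J_k$, has its minimum over the second half in $[-7\eta,-6\eta]$, and ends above $0$. For such a path, the minimum of $X-X_{s_k}$ over the second half is some $-y$ with $y\in[4\eta,9\eta]$. If $\tau>s_k$ and $X_{s_k}\in(y-g_k,y)$, then $\tau$ lies in the second half of $J_k$, while $\tau^\eps>s_{k+1}$ and $X_{s_{k+1}}\ge\eta$. These paths have mass at least $c\,c_1^2\eta a_k^2$.

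From there $X$, and hence $X^\eps$, stays positive until time $t$ with probability at least $c_2(w)b_k$. Here $c_2(w)>0$ is the $\prob_w$-probability that $X$, restarted from $\sqrt r/C_0$ at time $t_1+3r$, stays positive until $t$. Different $k$ give disjoint sets of paths, and \eqref{eq:eY} follows.

\step{Step 2: Moments of $Y_I$.}
By scaling we take $r=1$ in this step. There are about $1/(2\eta^2)$ windows, and $a_k$, $G_k$, $b_k$ are independent. Lemma \ref{lem:cone}(iii) gives $\E a_k^2\ge c\eta^{2\gamma}$ and $\E b_k\ge c\eta$ if $C_0$ is large. Hence $\E Y_I\ge c\eta^{2\gamma}$.

Let $j\le k$ and $\Delta=s_{k+1}-s_j$. The expectation $\E[a_j^2b_ja_k^2b_k]$ is at most the probability that six driftless particles, which share $w$ and start from $\eta$, all survive. Two run backwards from each of $s_j$ and $s_k$, and one runs forwards from each of $s_{j+1}$ and $s_{k+1}$. If $k-j\ge3$, let $E$ be the event that each survives for its first $\Delta/4$ units of time. This involves four intervals with disjoint interiors, so by \eqref{eq:cone}
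\[
\prob[E]\le C(\eta^2/\Delta)^{2\gamma+1}.
\]
If $k-j\le2$, let $E$ be the sure event, which obeys the same bound. Let $O$ be the largest oscillation of the six driving Brownian motions on $J=[s_j-\Delta/4,s_{k+1}+\Delta/4]$. Given all increments in $J$, four particles must survive for time $3/4$ to the left of $J$, and two to the right of it, starting at height at most $\eta+O$. We use \eqref{eq:cone} for these two events, and then Lemma \ref{lem:cone}(i) on each of the four intervals, to get
\[
\E[a_j^2b_ja_k^2b_k]\le C\,\E\big[(\eta+O)^{2\gamma_4+2\gamma};E\big]\le C\Delta^{\gamma_4+\gamma}(\eta^2/\Delta)^{2\gamma+1}.
\]
The four-particle exponent $\gamma_4$ is strictly larger than $\gamma$, so
\[
\E Y_I^2\le C\eta^{4\gamma}\int_0^1\Delta^{\gamma_4-\gamma-1}\dd\Delta\le C(\E Y_I)^2 .
\]

\step{Step 3: Conclusion.}
By the Paley--Zygmund inequality, $\prob[Y_I\ge c_r\eps^\gamma]\ge p$ for small $\eps$, where $p>0$ does not depend on $r$. Take $n$ disjoint blocks in $(0,t_2)$. The corresponding $Y_I$ are independent, so by \eqref{eq:eY} the left side of \eqref{eq:pathlow} is at most $\prob[\varsigma\le t_2]+(1-p)^n$. Let $n\to\infty$. The remaining term can be made arbitrarily small by Corollary \ref{cor:reg}.
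\end{proof}

\section{Mean rate of convergence through blow-ups}\label{sec:mean}

We now remove the restriction to $t<\tex$. Throughout this section $\ell=\log(1/\eps)$ and $\eps$ is small.

\begin{theorem}[Mean order and its phase transition]\label{thm:mean}
Let $0<T_0<T$.
\begin{enumerate}[(i)]
\item If $M<1$, then $\displaystyle\E\int_0^T|L_t-L^\eps_t|\dd t=\eps^{\gamma+o(1)}$.
\item For every $\alpha>0$, $\displaystyle\ \sup_{t\le T}\E|L_t-L^\eps_t|\le C\big(\eps\log\tfrac1\eps\big)^{1/3}$.
\item If $M>1$, then $\displaystyle\inf_{T_0\le t\le T}\E|L_t-L^\eps_t|\ge\eps^{2/5+o(1)}$.
\item If $V_{0-}=0$ on $(0,x_0)$ and $V_{0-}=1/\alpha$ on $(x_0,x_0+\alpha/2)$ for some $x_0>0$, then
\[
\inf_{T_0\le t\le T}\E|L_t-L^\eps_t|\ge\eps^{1/3+C_\rho(x_0/\alpha)^2+o(1)},
\]
where $C_\rho$ depends only on $\rho$. Hence, for any $\alpha$ and $\rho$, the exponent $1/3$ in (ii) is the best possible under Assumption \ref{ass}.
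\end{enumerate}
\end{theorem}

\subsection{Weak feedback}

The constant in Proposition \ref{prop:up} grows too fast in $K$ for the localisation to be removed. We use instead a balance of first moments, of the kind that proves blow-up in \cite[Theorem 1.1]{HLS}.

\begin{proof}[Proof of Theorem \ref{thm:mean}(i)]
The lower bound follows from \eqref{eq:pathlow} and Fatou's lemma. For the upper bound, put $\bar\kappa(x)=\int_x^\infty\kappa$ and
\[
D_t=\Lambda^\eps_t-A_t=\int_0^t\bar\kappa\big((t-s)/\eps\big)\dd\Lambda^\eps_s,\qquad U_t=\int_0^tD_s\dd\Lambda^\eps_s .
\]
Since $\bar\kappa$ is non-increasing and at most $1$, expanding the square gives $D_t^2\le2U_t$.

\step{Step 1: $\E U_T\le\eps^{\gamma-o(1)}$.}
Fix $\theta\in(0,1)$ and take $n$ with $64^{-n-1}<\eps^\theta\le64^{-n}$. By Lemma \ref{lem:diff} there is $K=K(\theta)$ such that $w$ is $(K,n)$-diffusive on $[0,T+1]$ outside an event of probability $C\eps$. Convolution with $\kappa^\eps$ does not increase the supremum over $t$ of the sums defining this property. So \eqref{eq:incr} with $a=A$, together with $M<1$, shows that $A$ is then $(C,n)$-diffusive.

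By Lemma \ref{lem:holder}, on this event $\Lambda^\eps$, and hence $A$, is $(\beta,C)$-H\"older on all intervals of length $\eps^\theta$. Now
\[
U_T\le\sum_{k\le T/\eps}\big(\Lambda^\eps_{(k+1)\eps}-\Lambda^\eps_{(k-1)\eps}\big)^2 .
\]
The terms with $k\le2$ are at most $C\eps$. To the others we apply Lemma \ref{lem:two} with $s=(k-1)\eps$, $\Delta=2\eps$ and $r=s\wedge(\eps^\theta/2)$. This gives $\E U_T\le C\eps^{\gamma(1-\theta)}$.

\step{Step 2: First moments.}
Let $Y=X_{0-}+Z$. Conditioning the stochastic integral $\int_0^t\ind_{\{\tau<s\le\tau^\eps\}}\dd Z_s$ on $w$ gives
\[
\mathcal M_t:=\int_0^te_s\dd w_s=\alpha\E_w[Y_{t\wedge\tau^\eps}-Y_{t\wedge\tau}].
\]
Both barriers are continuous, so $Y_\tau=\Lambda_\tau$ and $Y_{\tau^\eps}=A_{\tau^\eps}$. Thus
\[
\mathcal M_t=\alpha\E_w[Y_t;\,\tau\le t<\tau^\eps]+\tfrac12(\Lambda^\eps_t)^2-U_t-\tfrac12\Lambda_t^2 .
\]
The first term is the first moment of a measure of mass $e_t$ on $[A_t,\infty)$ whose density is at most $M$. It is therefore at least $A_te_t+e_t^2/(2M)$. Hence
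\[
\mathcal M_t\ge\frac{1-M}{2M}e_t^2-e_tD_t-U_t\ge-\frac{M D_t^2}{2(1-M)}-U_t\ge-\frac{U_t}{1-M}.
\]
As $\E\mathcal M_T=0$, we get $\E|\mathcal M_T|\le C\,\E U_T$. Burkholder's weak type inequality \cite{Burk} states that $y\,\prob[\langle\mathcal M\rangle_T^{1/2}>y]\le C\,\E|\mathcal M_T|$. Since $\langle\mathcal M\rangle_T^{1/2}=\rho\|e\|_{L^2(0,T)}$ is bounded, integrating over $y$ gives $\E\|e\|_{L^2(0,T)}\le\eps^{\gamma-o(1)}$.
\end{proof}

\subsection{Stability and the global upper bound}

We show that pushing the smoothed system down by $\delta$ changes its mean loss by $O(\delta)$, and that a push of about $\eps^{1/3}$ makes up for the delay. Shifts of the initial condition were used qualitatively in \cite{CRS}. The common noise makes them quantitative, through a localised Cameron--Martin shift in the spirit of Thalmaier \cite{Thal}.

\begin{proposition}[Stability through blow-ups]\label{prop:stab}
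For all $\eps>0$, $t\ge0$ and $\delta\in(0,x_1]$,
\[
\E\Lambda^\eps[w-\delta]_t\le\E\Lambda^\eps_t+C\delta .
\]
\end{proposition}

\begin{proof}
\underline{Step 1: An adapted shift.}
Let $T_j$ be the first time that $w$ hits $-x_1(1-2^{-j})$, for $j\ge0$. Let $g$ start from $0$ and grow at speed $2\delta4^j/t_0$ during $[T_j,T_{j+1})$ until it reaches $2\delta$, after which it is constant. Stage $j$ completes the growth if it lasts at least $t_04^{-j}$. By scaling and the choice of $t_0$, this fails with probability at most $1/8$, independently for different $j$. As the speed is also at least $2\delta/t_0$, we have $g=2\delta$ on $[\vartheta,\infty)$ almost surely. Moreover,
\[
\E\int_0^\infty(g_s')^2\dd s\le\sum_{j\ge0}8^{-j}\,\frac{4\delta^24^j}{t_0}=\frac{8\delta^2}{t_0}.
\]
For adapted $g$, the relative entropy of the law of $w-g$ with respect to that of $w$ is at most $(2\rho^2)^{-1}\E\int(g')^2$; see \cite{Lehec}. By Pinsker's inequality, $\hat\Lambda=\Lambda^\eps[w-g]$ satisfies $\E\hat\Lambda_t\le\E\Lambda^\eps_t+C\delta$.

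\step{Step 2: Comparison.}
Let $\tilde\Lambda=\Lambda^\eps[w-\delta]$. It remains to show that $\tilde\Lambda\le\hat\Lambda+\delta$. By Lemma \ref{lem:comp}(i), it is enough that $b=\tilde\Lambda\wedge(\hat\Lambda+\delta)$ satisfies $\Gamma[\kappa^\eps*b+\delta]\le b$. The left side is at most $\tilde\Lambda$, and $\tilde\Lambda\le\Lambda^\eps+\delta\le\hat\Lambda+\delta$ on $[0,\vartheta]$ by Lemma \ref{lem:short}. For $t>\vartheta$,
\[
S_t[\kappa^\eps*b+\delta]\le S_\vartheta[\kappa^\eps*\tilde\Lambda+\delta]\vee S_t[\kappa^\eps*\hat\Lambda+g],
\]
and both terms on the right are at least $S_\vartheta[A]$. Since $F(x\vee y)\le F(x)+F(y)-F(z)$ for $z\le x\wedge y$, we obtain
\[
\Gamma[\kappa^\eps*b+\delta]_t\le\tilde\Lambda_\vartheta+\hat\Lambda_t-\Lambda^\eps_\vartheta\le\hat\Lambda_t+\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}(ii)]
Let $\delta=C_1(\eps\ell)^{1/3}$, $n=\lceil\alpha/\delta\rceil$ and $h=n\eps$. Let $B$ be the event that $|Z_t-Z_s|>\delta$ for some $s,t\le T$ with $|t-s|\le h$, and let $G=\{\alpha\prob_w[B]\le\delta\}$. We have $\prob[B]\le Ch^{-1}e^{-c\delta^2/h}$ and $\delta^2/h\ge C_1^3\ell/(2\alpha)$. For large $C_1$, Markov's inequality therefore gives $\prob[G^c]\le\delta$. We work on $G$.

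Put $\tilde\Lambda=\Lambda^\eps[w-3\delta]$ and $\theta_k(t)=(t-h)^++k\eps$, so that $|\theta_k(t)-t|\le h$ for $0\le k\le n$. We claim that
\begin{equation}\label{eq:catch}
\tilde\Lambda_{\theta_k(t)}\ge(\Lambda_t\wedge k\delta)-\delta\qquad\text{for all }t\le T\text{ and }0\le k\le n .
\end{equation}
This is trivial for $k=0$. If it holds for some $k<n$, then for all $s\le T$
\[
(\kappa^\eps*\tilde\Lambda)_{\theta_{k+1}(s)}+3\delta\ge\tilde\Lambda_{\theta_k(s)}+3\delta\ge\big(\Lambda_s\wedge(k+1)\delta\big)+\delta .
\]
Outside $B$ it follows that $S_{\theta_{k+1}(t)}[\kappa^\eps*\tilde\Lambda+3\delta]\ge S_t[\Lambda\wedge(k+1)\delta]$. Hence
\[
\tilde\Lambda_{\theta_{k+1}(t)}\ge\Gamma[\Lambda\wedge(k+1)\delta]_t-\delta,
\]
and Lemma \ref{lem:comp}(ii) gives \eqref{eq:catch} for $k+1$.

Taking $k=n$ shows that $\Lambda_t\le\tilde\Lambda_t+\delta$ on $G$ for $t\in[h,T]$. Proposition \ref{prop:stab} then gives $\E e_t\le C\delta$. For $t<h$ we have $\Gamma[2\delta]_t\le F(3\delta)+\delta<2\delta$ on $G$. So $e_t\le\Lambda_t<2\delta$ there, again by Lemma \ref{lem:comp}(ii).
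\end{proof}

\begin{remark}[Time stepping]
Consider the explicit scheme which updates the feedback at multiples of $\eps$ and monitors defaults continuously. By monotonicity its loss lies between $L$ and $L^{2\eps}$, where the latter is formed with a kernel supported in $[1/2,1]$. The upper bounds in Theorems \ref{thm:path} and \ref{thm:mean} therefore hold for this scheme too.
\end{remark}

\subsection{Near misses and the lower bounds}

Cascades are detected by the function
\begin{equation}\label{eq:H}
H(t,z)=z-\E F(z-\sigma W_t).
\end{equation}
Indeed, every solution of $\Lambda=\Gamma[\Lambda]$ satisfies $\Lambda_t\ge\E_wF(\Lambda_t-Z_t)$, that is,
\begin{equation}\label{eq:forbid}
w_t+H(t,\Lambda_t-w_t)\ge0 .
\end{equation}
So once $-w_t$ exceeds the maximum of $H(t,\cdot)$ on a half-line $(-\infty,z_1]$, the front $\Lambda_t-w_t$ lies beyond $z_1$. The next proposition bounds from below the chance that the smoothed front stays behind.

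In the proposition, $F$ may be the distribution function of any measure on $(0,\infty)$ with mass at most $\alpha$ and density at most $M$, and it may depend on $\eps$. Further, $\Lambda$ may be any c\`adl\`ag solution of $\Lambda=\Gamma[\Lambda]$. The numbers $r,R,\delta>0$ and $\chi\ge0$ also depend on $\eps$, and are required to satisfy
\begin{equation}\label{eq:param}
\begin{gathered}
r\ge\ell^{-4},\qquad100\sqrt\ell\,r\le R\le\alpha,\qquad\eps^{1/2}\le\delta\le\eps^{1/3},\\
\chi\ell r\to0,\qquad\chi\delta^5/\eps^2\to0,\qquad\delta^3/(\eps R)\to0 .
\end{gathered}
\end{equation}

\begin{proposition}[Near miss]\label{prop:miss}
Suppose there are $z_1\in\R$, a $\chi$-Lipschitz function $m$ on $[0,2r^2]$ with $m(0)\ge2r$, and points $z(t)\le z_1-R$, such that for all $s,t\le2r^2$
\begin{align}
H(t,z)&\le m(t)&&\text{if }z\le z_1,\label{eq:Ha}\\
H(s,z)&\ge m(t)-\eps-\chi\big(|s-t|+(z-z(t))^2\big)&&\text{if }|z-z(t)|\le R.\label{eq:Hb}
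\end{align}
Then, uniformly over such $F$ and over $t\in[2r^2,T]$, and with $C_*$ depending only on $\rho$,
\[
\E[\Lambda_t-\Lambda^\eps_t]\ge\delta\,\eps^{o(1)}\exp\big(-C_*m(0)^2/r^2\big).
\]
\end{proposition}

\begin{proof}
\underline{Step 1: The noise paths.}
Let $h_t=w_t+m(t)$ and let $t_*$ be its first zero. Set
\[
t_\pm=t_*\pm\delta^2,\qquad t^\dagger=t_*+r^2,\qquad\omega(t)=r^{-1/3}|t-t_*|^{2/3}.
\]
Note that $|t-t_*|\le r\omega(t)$ if $|t-t_*|\le r^2$, and that $\omega(t)\le\delta/2$ if $|t-t_*|\le2\delta^2$. Consider the event on which
\begin{enumerate}[(a)]
\item $t_*\in[r^2/4,r^2]$ and $h\ge\omega$ on $[0,t_*]$;
\item $h\ge-\delta$ on $[t_*,t_+]$ and $h\ge\delta+\omega$ on $[t_+,t^\dagger]$;
\item $\E_w\sup_{s\le T}(Z_{t^\dagger}-Z_{t^\dagger+s})\le Cr^2$.
\end{enumerate}

For (a), ask that $h$ first reaches $r$ at a time in $[r^2/4,r^2/2]$ and, for every $j\ge0$, passes from $r2^{-j}$ to $r2^{-j-1}$ within time $r^22^{-3j/2}/5$. During the $j$th passage we then have $\omega\le r2^{-j-1}\le h$, so (a) holds. If $m$ is constant, the first requirement has probability at least $c\exp(-2m(0)^2/(\rho r)^2)$. The later ones are independent, have positive probabilities that do not depend on $r$, and fail with probabilities $O(2^{-j/4})$. So they hold together with probability at least $c$. For general $m$, the Girsanov density on $[0,r^2]$ has second moment at most $\exp(\chi^2r^2/\rho^2)\le2$. By the Cauchy--Schwarz inequality, (a) has probability at least $c\exp(-C_*m(0)^2/r^2)$.

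Since $\chi|t-t_*|\le\omega(t)$, condition (b) holds if $w-w_{t_*}$ stays above $-\delta/2$ on $[t_*,t_+]$, exceeds $3\delta$ at $t_+$, and
\[
w_{t_++v}-w_{t_+}>-\delta+2r^{-1/3}v^{2/3}\qquad\text{for }v\le r^2 .
\]
By the strong Markov property and Lemma \ref{lem:cone}(ii) with $k=1$, this has conditional probability at least $c\delta/r$. By Lemma \ref{lem:steep} with $\eta=r^2$, (c) has conditional probability at least $\exp(-C(\log\ell)^2)=\eps^{o(1)}$. As $R=\eps^{o(1)}$, it suffices to show that $\Lambda_t-\Lambda^\eps_t\ge R/2$ for $t\in[2r^2,T]$ whenever (a)--(c) hold.

\step{Step 2: A barrier for the smoothed system.}
Let $\lambda=20\sqrt\ell$, let $C_1=4/\int v\kappa(v)\dd v$, and let $\psi$ be the real cube root. For $t\le t^\dagger$ define
\[
q_t=C_1\delta\Big(1+\frac{t\wedge t_+-t_-}{\eps}\Big)\ind_{\{t\ge t_-\}},\qquad
f_t=z(t_*)+\lambda r\,\psi\Big(\frac{t-t_*}{r^2}\Big)+q_t,\qquad a_t=f_t+w_t,
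\]
and let $a_t=a_{t^\dagger}$ afterwards. Then $f$ is increasing, $q\le3C_1\delta^3/\eps$, and $|f-z(t_*)|\le R/5+o(R)$. Put $b=\Gamma[a]$. For $t\le t^\dagger$,
\[
b_t\le f_t-H(t,f_t)+M\,\E_w\sup_{s\le t}\big(\sigma(W_t-W_s)-(f_t-f_s)\big).
\]
To bound the last term, note that for $0\le v\le2$
\[
\psi(y)-\psi(y-v)\ge\frac{v}{3(|y|+v)^{2/3}}\ge\min\Big\{\frac{v}{5|y|^{2/3}},\frac{\sqrt v}6\Big\}.
\]
We rescale time by $r^2$, and use $\E\sup_v(W_v-cv)=1/(2c)$ and \eqref{eq:sqrt}. This shows that the expectation is at most $3\omega(t)/\lambda+Ce^{-\lambda^2/144}$, where the second term is $O(\eps^2)$. Next, \eqref{eq:Hb} and the Lipschitz property of $m$ give
\[
H(t,f_t)\ge m(t)-\eps-2\chi r(1+\lambda^2)\,\omega(t)-2\chi q_t^2 .
\]
In view of \eqref{eq:param}, we conclude that for small $\eps$
\begin{equation}\label{eq:b}
b_t\le f_t-m(t)+2\eps+\tfrac12\omega(t)+\tfrac12\delta\ind_{\{t\ge t_-\}},\qquad t\le t^\dagger .
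\end{equation}

\step{Step 3: $\kappa^\eps*b\le a$ on $[0,T]$.}
We have $a_t=f_t-m(t)+h_t$ for $t\le t^\dagger$, and $\kappa^\eps*b\le b$. There are four ranges of $t$.

If $t<t_-$, then $h_t\ge\omega(t)\ge\delta^{4/3}\ge4\eps$. So $b_t\le a_t$ by \eqref{eq:b}.

If $t\in[t_-,t_+]$ and $v\in[0,1]$, then $f_{t-\eps v}\le f_t-C_1\delta v$. So \eqref{eq:b} gives $b_{t-\eps v}\le f_t-m(t)-C_1\delta v+3\delta$. Integrating against $\kappa$ yields $(\kappa^\eps*b)_t\le f_t-m(t)-\delta\le a_t$. This is the only place where the delay is used.

If $t\in(t_+,t^\dagger]$, then (b) and \eqref{eq:b} give $b_t\le a_t-\omega(t)/2$. In particular $b_{t^\dagger}\le a_{t^\dagger}-r/2$.

If $t>t^\dagger$, then (c) gives $b_t\le b_{t^\dagger}+CMr^2\le b_{t^\dagger}+r/2\le a_t$.

\step{Step 4: The two losses separate.}
By Step 3, $\Gamma[\kappa^\eps*b]\le b$. Lemma \ref{lem:comp}(i) and \eqref{eq:b} now give, for all $t\le T$,
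\[
\Lambda^\eps_t\le b_{t^\dagger}+r/2\le z(t_*)-m(t_*)+R/4 .
\]
On the other hand, $h$ is almost surely negative at a sequence of times decreasing to $t_*$. At these times $\Lambda-w>z_1$, by \eqref{eq:forbid} and \eqref{eq:Ha}. Hence $\Lambda_{t_*}\ge z_1-m(t_*)\ge z(t_*)-m(t_*)+R$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}(iv)]
Take $R=\alpha/8$, $r=R/(100\sqrt\ell)$, $\chi=0$ and $\delta=\eps^{1/3}/\ell$, which satisfy \eqref{eq:param}. Take also
\[
m\equiv x_0+\eps/2,\qquad z(t)\equiv x_0+\alpha/4,\qquad z_1=x_0+3\alpha/8 .
\]
We have $F(y)\ge(y-x_0)\wedge(\alpha/2)$ for all $y$, with equality on $[x_0,x_0+\alpha/2]$. Moreover $\E(|W_t|-R)^+=O(\eps^2)$ for $t\le2r^2$. Thus \eqref{eq:Ha} and \eqref{eq:Hb} hold, and Proposition \ref{prop:miss} gives the claim with $C_\rho=800^2C_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}(iii)]
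With probability $\eps^{o(1)}$, we steer the system to a state to which Proposition \ref{prop:miss} applies.

\step{Step 1: A maximum of $H$.}
Since $M>1$, the function $H(0,z)=z-F(z)$ is not non-decreasing. It equals $z$ for $z\le0$ and is strictly increasing up to $4x_1$. So there is $z_1$ such that $m_0:=\max_{z\le z_1}H(0,z)$ is positive and exceeds $H(0,z_1)$. Put
\[
\eta=\ell^{-4},\qquad K=4\sqrt{\log(1/\eta)},\qquad t_1=(m_0/4K)^2,\qquad h_0=C_2\eta,
\]
where $C_2$ is a large constant. Let $H_1=H(t_1,\cdot)$ and $m_1=\max_{z\le z_1}H_1(z)$. As $\eps\downarrow0$ we have $t_1\to0$ and $H_1\to H(0,\cdot)$ uniformly. Hence the set $\{z\le z_1:H_1(z)\ge m_1-h_0\}$ stays a fixed distance from $z_1$. Let $z_0$ be its smallest point, so that $H_1(z_0)=m_1-h_0$.

We have $|H_1''|\le C/\sqrt{t_1}\le\ell$. Taylor's formula and $H_1(z_0+\sqrt{2h_0/\ell})\le m_1$ give $H_1'(z_0)\le\sqrt{2\ell h_0}$. A second use of Taylor's formula gives
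\begin{equation}\label{eq:gap}
H_1<m_1-h_0/2\quad\text{on }(-\infty,z_0+2R],\qquad\text{where }R:=\tfrac18\sqrt{h_0/\ell}\asymp\ell^{-5/2}.
\end{equation}

\step{Step 2: A steep descent.}
By Lemma \ref{lem:steep} and time reversal, the event
\[
w_{t_1-s}-w_{t_1}\ge K\sqrt s-\eta\quad\text{for }s\le t_1,\qquad w_{t_1}+m_1\in[2h_0,3h_0]
\]
has probability at least $\exp(-C(\log\ell)^2)=\eps^{o(1)}$. We work on it. There $\xi=\sup_{s\le t_1}(Z_{t_1}-Z_s)$ satisfies $\E_w\xi\le C\eta$. For the constant barrier $a=z_0+w_{t_1}$ we have $S_{t_1}[a]=z_0-\sigma W_{t_1}+\xi$. Thus, if $C_2$ is large,
\[
\Gamma[a]_{t_1}\le z_0-H_1(z_0)+CM\eta<a .
\]
Lemma \ref{lem:comp}(ii) gives $\Lambda_{t_1}<a$. Consequently
\begin{equation}\label{eq:front}
S_{t_1}[\Lambda]\le z_0-\sigma W_{t_1}+\xi,\qquad\sup_{s\le t_1}(\Lambda_s-w_s)\le z_0+\eta .
\end{equation}

\step{Step 3: The state at time $t_1$.}
Let $\tilde F(z)=\E_wF\big(S_{t_1}[\Lambda]\vee(z-\sigma W_{t_1})\big)$. This is $\Lambda_{t_1}$ plus the surviving mass with $X_{0-}+\sigma W_{t_1}\le z$. With $w$ fixed, define $\tilde H$ from $\tilde F$ as in \eqref{eq:H}, and put $r=\eta$. We use \eqref{eq:front} and the fact that $\tilde F$ is $M$-Lipschitz. For $s\le2r^2$ and large $C_2$, they give
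\[
\tilde H(s,z)\le H_1(z)+h_0/8\quad\text{for all }z,\qquad\tilde H(s,z)\ge H_1(z)-h_0/8\quad\text{for }z\ge z_0 .
\]
So $\tilde m(s)=\max_{z\le z_1}\tilde H(s,z)$ is within $h_0/8$ of $m_1$. Any maximiser $z(s)$ has $H_1(z(s))\ge m_1-h_0/4$, and by \eqref{eq:gap} it lies in $[z_0+2R,z_1-R]$.

Now $1-\partial_z\tilde H(s,\cdot)$ is the mass density at time $t_1+s$ of $X_{0-}+\sigma W$, killed at the boundary $\Lambda-w$ up to time $t_1$ and not afterwards. This density is at most $M$. By \eqref{eq:front} it solves the heat equation on $\{z>z_0+\eta\}$ at all positive times. Since $\eta\ll R\ll\sqrt{t_1}$, the interior gradient estimate gives
\[
|\partial_{zz}\tilde H|+|\partial_s\tilde H|\le\chi:=C/R\qquad\text{for }z\ge z_0+R .
\]
Hence $\tilde m$ is $\chi$-Lipschitz. Taylor's formula at the interior maximum $z(t)$ shows that $\tilde H$ and $\tilde m$ satisfy \eqref{eq:Hb}, and \eqref{eq:Ha} holds by definition.

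\step{Step 4: Restarting.}
Consider the problems with initial density $u(t_1,\cdot)$ and noise $w_{t_1+\cdot}-w_{t_1}$, and mark the corresponding objects by a circle. Then
\[
H^\circ(s,x)=\tilde H(s,x+\Lambda_{t_1}-w_{t_1})+w_{t_1}.
\]
So Proposition \ref{prop:miss} applies with $m=\tilde m+w_{t_1}$, for which $2r\le m(0)\le4C_2r$. We take $\delta=\eps^{2/5}/\ell$. Conditions \eqref{eq:param} hold because $r=\ell^{-4}$ and $\chi\asymp R^{-1}\asymp\ell^{5/2}$.

By the Markov property, $\Lambda^\circ=\Lambda_{t_1+\cdot}-\Lambda_{t_1}$ solves the restarted singular problem. Similarly, the function $b$ which equals $\Lambda$ on $[0,t_1]$ and $\Lambda_{t_1}+\Lambda^{\circ,\eps}_{\cdot-t_1}$ afterwards satisfies $\Gamma[\kappa^\eps*b]\le b$. By Lemma \ref{lem:comp}(i), $e_{t_1+s}\ge\Lambda^\circ_s-\Lambda^{\circ,\eps}_s$. Conditioning on the noise up to time $t_1$, we obtain $\E e_t\ge\eps^{2/5+o(1)}$, uniformly in $t\in[T_0,T]$.
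\end{proof}

\appendix
\section{Technical lemmas}

Let $W^1,\dots,W^k$ be independent copies of $W$, independent of $w$, and let $Z^i=\sigma W^i+w$. Define
\[
E_k(x,t;g)=\{x+Z^i_s+g(s)>0\text{ for all }s\le t,\ i\le k\},\qquad\pi_k(x,t)=\prob[E_k(x,t;0)].
\]
After a linear map, $\pi_k$ is the probability that a standard Brownian motion stays in a convex cone of $\R^k$. For $k\ge2$ and a fixed starting point, this probability is asymptotic to a positive multiple of $t^{-p/2}$, where $p>0$ and $p(p+k-2)$ is the principal Dirichlet eigenvalue of the spherical section of the cone \cite{DeB,BS}. By scaling,
\begin{equation}\label{eq:cone}
\pi_k(x,t)\asymp1\wedge(x^2/t)^{\gamma_k}.
\end{equation}
The reflection principle gives the same with $\gamma_1=1/2$. For $k=2$ the cone is a wedge of angle $\pi/2+\arcsin(\rho^2)$, so $\gamma_2=\gamma$. For $k=4$ it is a proper subcone of the product of this wedge with $\R^2$, whose exponent is $\gamma$. Strict domain monotonicity of the eigenvalue gives $\gamma_4>\gamma$.

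That Cameron--Martin drifts preserve survival exponents is shown in \cite{AD}. We need a version up to constants.

\begin{lemma}[Survival in cones]\label{lem:cone}
\begin{enumerate}[(i)]
\item Let $Y$ be a Brownian motion with respect to a filtration to which the $Z^i$ are adapted. For $q>0$ and all $x,t>0$,
\[
\E\Big[\sup_{s\le t}|Y_s|^q;\,E_k(x,t;0)\Big]\le Ct^{q/2}\pi_k(x,t).
\]
\item Let $\beta\in(1/2,1)$ and $g(s)=Ks^\beta$ with $|K|t^{\beta-1/2}\le K_0$. For $x\le\sqrt t$ we have $\prob[E_k(x,t;g)]\asymp(x^2/t)^{\gamma_k}$, with constants depending only on $k,\rho,\beta,K_0$.
\item If also $K\le0$ and $C_0$ is large, the lower bound in (ii) persists when every $x+Z^i_t+g(t)$ is required to lie in $[\sqrt t/C_0,C_0\sqrt t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we take $t=1$, and we write $E=E_k(x,1;0)$.

(i) By Jensen's inequality we may assume that $q>\max\{1,2\gamma_k\}$. The oscillation $O_j$ of $Y$ on $[2^{-j-1},2^{-j}]$ is independent of survival up to time $2^{-j-1}$. So by \eqref{eq:cone},
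\[
\|O_j\ind_E\|_{L^q}\le C2^{-j/2}\big(2^{j\gamma_k}\pi_k(x,1)\big)^{1/q}.
\]
Now sum over $j\ge0$.

(ii) We first show that $\E[\,|w_s|\mid E]\le C\sqrt s$ for $s\le1$. For $s\ge1/2$ this follows from (i). For $s<1/2$, the Markov property, \eqref{eq:cone} and (i) give
\begin{align*}
\E[|w_s|;E]&\le C\,\E\big[|w_s|(x+\textstyle\max_i|Z^i_s|)^{2\gamma_k};E_k(x,s;0)\big]\\
&\le C\sqrt s\,(x^2+s)^{\gamma_k}\pi_k(x,s)\le C\sqrt s\,x^{2\gamma_k}.
\end{align*}
Since $\int_0^1g'\dd w=g'(1)w_1-\int_0^1g''(s)w_s\dd s$ and $\beta>1/2$, the number $D=\rho^{-2}\E[\int_0^1g'\dd w\mid E]$ is bounded uniformly in $x$.

Let $\varphi(\lambda)=\log\prob[E_k(x,1;\lambda g)]$. This function is concave, because Gaussian measures are log-concave \cite{Borell} and $E$ is convex. The Cameron--Martin formula gives $\varphi'(0)=D$. Together with Jensen's inequality it also gives the left inequality in
\[
D-\frac{\|g'\|_{L^2}^2}{2\rho^2}\le\varphi(1)-\varphi(0)\le D,
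\]
while the right one follows from concavity.

(iii) Here $E_k(x,1;g)\subset E$. By (i), the probability of $E$ with some end point above $C_0$ is at most $C\pi_k(x,1)/C_0$. Conditioning at time $1/2$, the probability of $E$ with some end point in $[0,1/C_0]$ is at most $C\pi_k(x,1/2)/C_0$. Subtract both from the lower bound in (ii).
\end{proof}

\begin{lemma}\label{lem:diff}
For every $q>0$ there is $K$ such that, for all $n_0\ge1$, the path $w$ is $(K,n_0)$-diffusive on $[0,T]$ with probability at least $1-C2^{-qn_0}$.
\end{lemma}

\begin{proof}
Given $n$ and $t$, round $t$ up to $t'\in16^{-n}\mathbb Z$. For $n\le i<2n$, let $o_i$ be $2^i$ times the oscillation of $w$ on $[t'-2\cdot4^{-i},t'-2\cdot4^{-i-1}]$. Let $o_{2n}$ be $2^{2n}$ times its oscillation on $[t'-2\cdot4^{-2n},t']$. The sum in the definition is at most $2\sum_io_i$. The $o_i$ are independent and $\E e^{2o_i}\le C$. So the condition at level $n$ fails for some $t\le T$ with probability at most $(T+2)16^nC^{n+1}e^{-Kn}$. Take $K$ large and sum over $n\ge n_0$.
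\end{proof}

\begin{lemma}\label{lem:AR}
For each $K$ there is $c>0$ such that, if $J\subset\{n,\dots,2n-1\}$ has at least $n/2$ elements, then $\prob[2^jW_{4^{-j}}\ge-K\text{ for all }j\in J]\le2e^{-cn}$.
\end{lemma}

\begin{proof}
The variables $\xi_j=2^jW_{4^{-j}}$ satisfy $\xi_j=\frac12\xi_{j+1}+\frac{\sqrt3}2G_j$, where $G_j$ is standard normal and independent of $(\xi_i)_{i>j}$. Outside an event of probability $e^{-n}$,
\[
\sum_{j=n}^{2n}|\xi_j|\le2|\xi_{2n}|+2\sum_{j=n}^{2n-1}|G_j|\le C_0n .
\]
In that case at least $n/4$ indices $j\in J$ have $\xi_{j+1}\le4C_0$. Reveal the $\xi_j$ in decreasing order of $j$. At each such index, $\xi_j<-K$ has conditional probability at least some $p(K)>0$. The probability in question is therefore at most $e^{-n}+(1-p(K))^{n/4}$.
\end{proof}

Finally, splitting $[0,T]$ into dyadic intervals and using the reflection principle on each gives
\begin{equation}\label{eq:sqrt}
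\E\sup_{s\le T}\big(W_s-K\sqrt s\big)\le C\sqrt T\,e^{-K^2/4},\qquad K\ge0 .
\end{equation}

\begin{lemma}[Steep paths]\label{lem:steep}
Let $\eta$ be small, $K=4\sqrt{\log(1/\eta)}$ and $0<t\le T$. On the event $E=\{w_s\ge K\sqrt s-\eta\text{ for all }s\le t\}$ we have $\E_w\sup_{s\le t}(-Z_s)\le C\eta$. Moreover $\prob[E]\ge\exp(-C\log^2(1/\eta))$, and the same bound holds for $\prob[E\mid w_t=y]$ if $y\ge3K\sqrt t+\eta$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:sqrt}. Let $s_0=(\eta/4K)^2$ and $g(s)=2K(\sqrt{s+s_0}-\sqrt{s_0})$. By a union bound over dyadic intervals, the symmetric event $\{|w_s|\le K\sqrt{s+s_0}\text{ for all }s\le t\}$ has probability at least $1/2$. By the Cameron--Martin formula and Jensen's inequality, its translate by $g$ has probability at least
\[
\tfrac12\exp\big(-K^2\log(1+T/s_0)/(2\rho^2)\big).
\]
This translate is contained in $E\cap\{w_t\le3K\sqrt t+\eta\}$. The conditional bound follows, because $\prob[E\mid w_t=y]$ is non-decreasing in $y$.
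\end{proof}

\end{document}
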